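\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\mathbb{P}^{\vee}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{observ}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{Main}{Main Result}

\title{Generalized principal lattices come from curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the generalized principal lattices of degree at least three in every dimension $d\geq 3$, over any field. Their hyperplanes form $d+1$ arithmetic progressions with a common difference on a possibly degenerate genus one curve of degree $d+1$ in the dual space. The same holds for all Aitken--Neville sets of degree at least four. Lattices in the real plane were classified by Carnicer and God\'es in 2007.
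\end{abstract}

\section{Introduction}

In 1924 Graf and Sauer \cite{GS} proved that three families of lines which cut the plane into a net of triangles lie on one cubic curve of the dual plane. Finite pieces of such nets, and their analogues with $d+1$ families of hyperplanes in dimension $d$, are the generalized principal lattices of multivariate interpolation.

In 1991 Lee and Phillips \cite{LP} constructed such lattices from linear pencils. Carnicer and Gasca \cite{CG} used cubic curves in the dual plane, and Carnicer and God\'es \cite{CGo} proved that this gives all planar lattices. In higher dimension, Carnicer, Gasca and Sauer \cite{CGS1} gave constructions from polynomial, exponential and trigonometric pencils. Muntingh \cite[\S4.4.2]{Mu} asked which curves of degree $d+1$ carry lattices of every degree, a question taken up over the reals in \cite{rich}. In these higher-dimensional works the curve is given in advance, and to our knowledge the classification problem has remained open for every $d\geq3$. Our main result solves it. It also covers the Aitken--Neville sets of Sauer and Xu \cite{SX}, which are known to form a strictly larger class \cite{CGS2,dB}. Like Castelnuovo, we recover the curve from the quadrics through a finite set. The inductive step is a form of Kustin--Miller unprojection \cite{KM}.

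\subsection{Definitions}

Let $\K$ be a field, let $e_0,\dots,e_d$ be the standard basis of $\mathbb Z^{d+1}$, and let $\Delta_n$ be the set of $\alpha\in\mathbb N^{d+1}$ with $|\alpha|:=\sum\alpha_j=n$. The elements $ne_j$ are the \emph{vertices} of $\Delta_n$. Consider a system $X$ of points $x_\alpha$ of $\PP^d(\K)$, $\alpha\in\Delta_n$, called \emph{nodes}, together with hyperplanes $h_{j,i}$, where $0\le j\le d$ and $0\le i\le n-1$. The hyperplanes with the same $j$ form a \emph{family}. We call $X$ a \emph{generalized principal lattice of degree $n$} if the following hold.
\begin{itemize}
\item[(L1)] $x_\alpha$ is incident with $h_{j,\alpha_j}$ whenever $\alpha_j<n$.
\item[(L2)] $x_\alpha$ is not incident with $h_{j,i}$ if $i<\alpha_j$.
\item[(L3)] $x_\alpha$ is not incident with $h_{j,i}$ if $i>\alpha_j$.
\end{itemize}
The definition in \cite{CGS1} asks for slightly more, so our results apply to it as well. If only (L1) and (L2) are required, $X$ is an \emph{Aitken--Neville set}; this is de Boor's form \cite{dB} of the definition in \cite{SX}. In either case the products $\prod_j\prod_{i<\alpha_j}h_{j,i}$ are, up to scalars, the Lagrange basis for interpolation of degree $n$ at the nodes.

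From now on we view the $h_{j,i}$ as points of the dual space $\Pd$, and the nodes as hyperplanes of $\Pd$ or as linear forms. If all $\beta_j<n$, we write $h_\beta$ for the $d+1$ points $h_{0,\beta_0},\dots,h_{d,\beta_d}$.

A \emph{normal genus one curve} is a curve $\Gamma\subset\Pd$ of degree $d+1$ which, over $\overline\K$, is reduced and connected, spans $\Pd$, and has trivial dualizing sheaf. It may be singular or reducible. Components and divisor classes are taken over $\overline\K$, and $H$ is the hyperplane class. Smooth $\K$-points $h_{j,i}$ of $\Gamma$ form a \emph{progression} if there is a class $\tau$, of degree zero on every component, with the following properties.
\begin{itemize}
\item[(P1)] $h_{j,i+1}-h_{j,i}\sim\tau$ for all $j$ and $0\le i\le n-2$, and $\sum_j h_{j,0}+n\tau\sim H$.
\item[(P2)] The points $h_{j,i}$ are pairwise distinct, and $m\tau\not\sim0$ for $1\le m\le n$.
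\end{itemize}
By (P1), each family lies on a single component, and a component $E$ carries exactly $\deg E$ families.

\subsection{A progression defines a generalized principal lattice}\label{sec:converse}

By Lemma~\ref{lem:curve}(i) below, $\Gamma$ is linearly normal. So the linear forms vanishing on $h_\beta$ are the sections of the class $(n-|\beta|)\tau$. If $|\beta|<n$ there is no nonzero section, and $h_\beta$ spans $\Pd$. If $\alpha\in\Delta_n$ is not a vertex, the class is trivial, so $h_\alpha$ lies on a unique hyperplane $x_\alpha$, which meets $\Gamma$ nowhere else. Let $x_{ne_j}$ be the hyperplane spanned by the points $h_{k,0}$, $k\ne j$. It misses $h_{j,i}$, because $h_{ie_j}$ spans $\Pd$. Hence (L1) and (L2) hold, and (L3) holds away from the vertices. At the vertices (L3) follows from Lemma~\ref{lem:edge}.

\section{Statement of the main results}

\begin{Main}
Let $d\geq3$, and let $X$ be a generalized principal lattice of degree $n\ge3$, or an Aitken--Neville set of degree $n\geq4$, in $\PP^d(\K)$. Then the points $h_{j,i}$ lie on a unique normal genus one curve $\Gamma$. This curve is the intersection of the quadrics through these points, and they form a progression on it.
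\end{Main}

The nodes are determined by the $h_{j,i}$, so these sets are exactly the lattices of Section~\ref{sec:converse}. This has the following consequence.

\begin{cor}\label{cor:AN}
For $d\ge3$, every Aitken--Neville set of degree at least four is a generalized principal lattice.
\end{cor}

\begin{remark}\rm
In characteristic zero the curves are listed in \cite[Lemma 3.3]{Sm}. Such a curve is smooth, or rational with one node, or a cycle of smooth rational curves, or a union of $m\geq1$ rational curves through an elliptic $m$-fold point. The classical principal lattice comes from $d+1$ concurrent lines. Over $\mathbb C$, a smooth $\Gamma=\mathbb C/\Lambda$ gives
$$h_{j,i}=\bigl(1:\wp(t):\wp'(t):\dots:\wp^{(d-1)}(t)\bigr),\qquad t=t_j+i\tau,\qquad \textstyle\sum_j t_j+n\tau\in\Lambda .$$
\end{remark}

\begin{remark}\rm
In degree two there is nothing to classify, as an Aitken--Neville set is then a simplex with one further point on each edge.

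In degree three Corollary~\ref{cor:AN} fails for every $d\ge3$. Over $\mathbb Q$, let the $h_{j,0}$ be the coordinate hyperplanes, and let $h_{j,1}$ have the coefficients $1+2(j-k)$, $0\le k\le d$. This matrix has rank two, and its entries and principal $2\times2$ minors are nonzero. Each node is then determined by those conditions in (L1) which involve the $h_{j,0}$ and $h_{j,1}$. Let $h_{j,2}$ be the hyperplane spanned by the nodes $x_{2e_j+e_k}$, $k\ne j$. Then (L1) and (L2) hold. However, the $h_{j,1}$ lie in a pencil, so $x_{e_0+e_1+e_2}$ is incident with $h_{3,1}$.
\end{remark}

\section{Basic properties of lattices and of genus one curves}

Let $X$ be an Aitken--Neville set of degree $n$.

\begin{lemma}\label{lem:simplex}
If $m:=n-|\beta|>0$, then $h_\beta$ spans $\Pd$, and the nodes $x_{\beta+me_l}$, $0\le l\le d$, are independent.
\end{lemma}
\begin{proof}
By (L1) and (L2), the matrix pairing $h_{j,\beta_j}$ with $x_{\beta+me_l}$ is diagonal and invertible.
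\end{proof}

\begin{observ}\label{obs:sub}
Let $J\subset\{0,\dots,d\}$ and $b\in\mathbb N^{d+1}$, with $|J|\ge2$ and $m:=n-|b|>0$. The nodes $x_{b+\gamma}$, with $\gamma\in\Delta_m$ supported on $J$, form an Aitken--Neville set of degree $m$ and dimension $|J|-1$. Its hyperplanes are the projections of the points $h_{j,b_j+i}$, $j\in J$, $0\le i<m$, from the span of the $h_{k,b_k}$, $k\notin J$. We call it a \emph{sublattice}, and a \emph{face} if $b=0$.
\end{observ}

\begin{lemma}\label{lem:edge}
If $\alpha_j<i<\alpha_j+\alpha_k$ for some $k\neq j$, then $x_\alpha$ is not incident with $h_{j,i}$.
\end{lemma}
\begin{proof}
Take the sublattice with $J=\{j,k\}$ and $b=\alpha-\alpha_je_j-\alpha_ke_k$. Its nodes are distinct points of a line, by Lemma~\ref{lem:simplex}. The only one incident with $h_{j,i}$ is the one with $j$-th index $i$.
\end{proof}

We call $X$ \emph{regular} if (L3) holds for $i=\alpha_j+1$. Generalized principal lattices are regular, and so are sublattices of regular sets.

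\begin{lemma}\label{lem:general}
If $X$ is regular and $\alpha\in\Delta_n$ is not a vertex, then any $d$ of the points $h_\alpha$ are independent.
\end{lemma}
\begin{proof}
Omit $h_{j,\alpha_j}$. If $\alpha_j>0$, the remaining points belong to $h_{\alpha-e_j}$, and Lemma~\ref{lem:simplex} applies. Let $\alpha_j=0$ and choose $k$ with $\alpha_k>0$. By the first case, a nontrivial relation among the remaining points must involve $h_{k,\alpha_k}$. But $x_{\alpha+e_j-e_k}$ contains all of them except this one.
\end{proof}

From now on $\K$ is algebraically closed. Nothing is lost, since the ideal of the curve in the Main Result will be generated by the quadrics through a set of $\K$-points.

\begin{lemma}\label{lem:curve}
Let $\Gamma$ be a normal genus one curve.
\begin{itemize}
\item[(i)] A nontrivial line bundle $\cL$ of non-negative degree on every component has $h^0(\cL)=\deg\cL$. In particular $\Gamma$ is linearly normal, and linearly equivalent smooth points are equal.
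\item[(ii)] If a form of degree $r$ vanishes at $r\deg E$ smooth points of every component $E$, and at one further point of $\Gamma$, then it vanishes on $\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
On each component, a section of $\cL^{-1}$ vanishes everywhere or nowhere. By connectedness $h^1(\cL)=h^0(\cL^{-1})=0$, and (i) follows from Riemann--Roch. In (ii), the form vanishes on a component through the further point. It then has an extra zero on each adjacent component, and so on.
\end{proof}

Let $d\ge3$ and put $N(d)=(d+1)(d-2)/2$. Let $Z$ consist of $d+1$ points in general position in a hyperplane $x$ of $\Pd$. Take them to be the coordinate points and the unit point of $x$. Then their ideal in $x$ is generated by the differences of squarefree quadratic monomials, which span a space of dimension $N(d)$. The homogeneous coordinate ring of $Z$ is Gorenstein, with $h$-vector $(1,d-1,1)$ \cite{DGO}.

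\begin{lemma}\label{lem:recognize}
\begin{itemize}
\item[(i)] Let $I$ be a vector space of quadrics on $\Pd$ whose restrictions to $x$ are exactly the quadrics through $Z$. Suppose that every point of $Z$ lies on a curve contained in the zero set $V(I)$. Then $I$ generates the ideal of a normal genus one curve.
\item[(ii)] If a normal genus one curve meets $x$ exactly in $Z$, then its ideal is generated by quadrics, and these restrict bijectively to the quadrics of $x$ through $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As $V(I)\cap x=Z$, we have $\dim V(I)=1$. Let $\Gamma$ be the reduced union of the one-dimensional components, with ideal $\mathfrak a$ and homogeneous coordinate ring $R$. The form $x$ is not a zero divisor in $R$. We have $(I,x)\subset(\mathfrak a,x)\subset I(Z)$, and the outer ideals are equal. So $R/xR$ is the coordinate ring of $Z$, and $R$ is Gorenstein of dimension two with $h$-vector $(1,d-1,1)$. Hence $\Gamma$ is connected, spans $\Pd$, has degree $d+1$ and has $\omega_\Gamma\cong\cO_\Gamma$. Finally $\mathfrak a=(I)+x\mathfrak a$, so $\mathfrak a=(I)$ by Nakayama's lemma.

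(ii) The restriction is injective, because the curve spans $\Pd$ and has no component in $x$. By Lemma~\ref{lem:curve}(i), the curve lies on at least $\binom{d+2}{2}-2(d+1)=N(d)$ independent quadrics. So the restriction is bijective. Now apply (i) and compare degrees.
\end{proof}

\section{Proof of the Main Result}

Let $d\geq3$. We first prove the conclusion of the Main Result for regular sets, in degree three (Sections~\ref{sec:given}--\ref{sec:lift}) and then in every degree $n\geq3$ (Section~\ref{sec:alln}). In Section~\ref{sec:AN} we show that regularity is automatic for $n\ge4$.

\subsection{The progression on a given curve}\label{sec:given}

\begin{lemma}\label{lem:P2}
Suppose that the points $h_{j,i}$ of an Aitken--Neville set are smooth points of a normal genus one curve and satisfy (P1). Then they satisfy (P2).
\end{lemma}
\begin{proof}
If $m\tau\sim0$ with $1\le m\le n$, then $h_\beta$ lies in a hyperplane for $|\beta|=n-m$, contradicting Lemma~\ref{lem:simplex}. In particular the points of one family are distinct. If $h_{j,a}=h_{k,b}$ with $j\ne k$ and $a\ge b$, then $h_{j,a-b}\sim h_{k,0}$. These two points are therefore equal, which contradicts Lemma~\ref{lem:simplex} again.
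\end{proof}

Until the end of Section~\ref{sec:lift}, $X$ is regular of degree three. We write $P_j,R_j,U_j$ for $h_{j,0},h_{j,1},h_{j,2}$, and $S$ for the set of all these points.

\begin{prop}\label{prop:given}
If a normal genus one curve $\Gamma$ contains $S$, then $S$ is a progression on $\Gamma$, and the quadrics through $S$ generate the ideal of $\Gamma$.
\end{prop}
\begin{proof}
Let $\alpha\in\Delta_3$ not be a vertex. We claim that $x=x_\alpha$ contains no component of $\Gamma$. Suppose otherwise. Let $\Gamma_1$ be the union of the components in $x$, and $\Gamma_2$ the union of the others. Let $\Gamma_2$ have degree $e$ and $c\geq1$ connected components.

The ideal sheaf $\cI$ of $\Gamma_1$ in $\Gamma$ is $\mathcal Hom(\cO_{\Gamma_2},\cO_\Gamma)\cong\omega_{\Gamma_2}$. As $\Gamma$ is connected, $h^0(\cI)=0$. Duality on $\Gamma_2$ gives $\chi(\cO_{\Gamma_2})=-\chi(\cI)=c$ and $h^0(\cI(1))=\chi(\cI(1))=e-c$. Multiplication by $x$ embeds $\cO_{\Gamma_2}$ in $\cI(1)$, with a cokernel of length $e-2c$. So the number $z$ of points of $h_\alpha$ outside $\Gamma_1$ satisfies $z\le e-2c$. On the other hand, $e-c$ independent linear forms vanish on $\Gamma_1$, and hence on $d+1-z$ points of $h_\alpha$. By Lemma~\ref{lem:general}, $e-c\le\max(z,1)$. This forces $z=0$, $c=1$ and $e=2$, so $\Gamma_2$ lies in a plane.

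Now choose four indices $m$, at least two of which have $\alpha_m>0$. For each of them take $P_m$ if $\alpha_m>0$, and $R_m$ otherwise. These four points lie outside $x$, and hence on $\Gamma_2$. By Lemma~\ref{lem:simplex} they are independent. This contradiction proves the claim.

Thus $x_\alpha$ cuts on $\Gamma$ a divisor of degree $d+1$ which contains the $d+1$ distinct points $h_\alpha$. These points are therefore smooth, and their sum is equivalent to $H$. Comparing two such indices $\alpha$ and $\alpha+e_j-e_k$ gives
$$h_{j,i+1}-h_{j,i}\sim h_{k,l+1}-h_{k,l}\qquad(j\ne k,\ i,l\in\{0,1\}).$$
So all these differences have the same class $\tau$, and (P1) holds. The class of $R_j-P_j\sim U_j-R_j$ has degree zero on every component, since otherwise its degree on the component of $R_j$ would be both $1$ and at most $0$. Lemma~\ref{lem:P2} gives (P2). By Lemma~\ref{lem:curve}(ii) every quadric through $S$ contains $\Gamma$, and Lemma~\ref{lem:recognize}(ii) gives the last assertion.
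\end{proof}

It remains, in degree three, to find a normal genus one curve through $S$. We do this by induction on $d$.

\subsection{The case $d=3$}

\begin{prop}\label{prop:d3}
If $d=3$, the quadrics through the eight points $P_j,R_j$ form a two-dimensional vector space $I$. It defines a normal genus one curve containing $S$.
\end{prop}
\begin{proof}
Fix $j$ and put $\beta=e_j$. The six planes $x_{\beta+e_a+e_b}$, $a\ne b$, fall into three pairs with complementary sets $\{a,b\}$. Choose one plane from each pair. There are two cases.
\begin{itemize}
\item The three sets $\{a,b\}$ have a common element $m$. The planes are independent by Lemma~\ref{lem:simplex}, and they meet in $h_{m,\beta_m+1}$.
\item The three sets are $\{a,b\},\{a,c\},\{b,c\}$ and miss an element $m$. The first two planes are distinct and contain $h_{a,\beta_a+1}$, while the third misses this point by regularity. So the planes are independent, and they meet in $h_{m,\beta_m}$.
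\end{itemize}
By (L2) and regularity, each of the eight points so obtained lies on just one plane of each pair, so they are distinct. Thus $R_j,U_j$ and the $P_k,R_k$ with $k\ne j$ form a complete intersection of three quadrics. By the Cayley--Bacharach theorem \cite{DGO}, a quadric through seven of them contains the eighth. Hence $I$ vanishes at $U_j$.

Clearly $\dim I\ge2$. The points $P_0,P_1,P_2,R_3$ span $\Pd$ and lie outside the plane $x_{(1,1,1,0)}$. So $I$ restricts injectively to the conics through $R_0,R_1,R_2,P_3$ in that plane, and these form a space of dimension two. Hence $\dim I=2$ and $V(I)$ has no isolated points. Now Lemma~\ref{lem:recognize}(i) applies.
\end{proof}

\subsection{The quadrics of the three-dimensional faces}

Choose coordinates $y_0,\dots,y_d$ on $\Pd$ for which the $P_j$ are the coordinate points. For a set $T$ of four indices, Proposition~\ref{prop:d3} applied to the face $T$ gives a two-dimensional space $I_T$ of quadrics in the variables $y_j$, $j\in T$. It vanishes on the four families indexed by $T$, and at every $P_m$.

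\begin{lemma}\label{lem:rank}
Let $j\ne k$. Write the quadrics of $\sum_{T\ni j,k}I_T$ as $y_k\ell-q$, with $\ell$ and $q$ free of $y_k$. Then the forms $\ell$ span a space of dimension at least $d-1$. Moreover, $\dim\sum_{T\ni j}I_T\ge N(d)$.
\end{lemma}
\begin{proof}
The curve of the face $T$ is smooth at $P_k$, by Proposition~\ref{prop:given}. So $I_T$ contributes two independent forms $\ell$ in the three variables indexed by $T\setminus\{k\}$. Let $W\subset\K^d$ be the common kernel of all the forms $\ell$. Its projection to any three coordinates that include $y_j$ has dimension at most one. So $W$ does not project onto any coordinate plane, and $\dim W\le1$.

For the last assertion, start with $j$ and two other indices, and add the remaining indices one at a time. By the first assertion, applied to the successive faces, the dimension is at least $2+3+\dots+(d-1)=N(d)$.
\end{proof}

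\begin{lemma}\label{lem:R}
Every $I_T$ vanishes at every $R_m$.
\end{lemma}
\begin{proof}
Passing to a face, we may take $d=4$, $T=\{0,1,2,3\}$ and $m=4$. Let $A=(a_{jk})$ be the matrix with rows $R_j$. Its principal minors of sizes one and two are nonzero, by Lemma~\ref{lem:simplex}, and we scale so that $a_{jj}=1$. Those of size three vanish, by (L1). Those of size four are nonzero, by Lemma~\ref{lem:general} and regularity. All entries of $A$ are nonzero, by Lemma~\ref{lem:edge}.

Let $C$, $C'$ and $D$ be the Schur complements of $A$ with respect to $\{0\}$, $\{1\}$ and $\{0,1\}$. Thus $C_{kl}=a_{kl}-a_{k0}a_{0l}$ and $D_{kl}=C_{kl}-C_{k1}C_{1l}/C_{11}$. The conditions on the minors give, for $k\ne l$,
$$C_{kl}C_{lk}=C_{kk}C_{ll}\ne0,\qquad D_{kk}=0,\qquad D_{kl}D_{lk}\ne0 .$$
The first relation yields $D_{kl}/D_{lk}=-C_{k1}C_{1l}/(C_{11}C_{lk})$. Multiplying over $(k,l)=(2,3),(3,4),(4,2)$, we obtain the first equality in
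\begin{equation}\label{eq:men}
\frac{C_{23}C_{34}C_{42}}{C_{22}C_{33}C_{44}}=-\frac{D_{23}D_{34}D_{42}}{D_{32}D_{43}D_{24}}=\frac{C'_{23}C'_{34}C'_{42}}{C'_{22}C'_{33}C'_{44}} .
\end{equation}
The second follows by interchanging $0$ and $1$, which leaves $D$ unchanged.

Put $u_k=y_k-a_{0k}y_0$ and $v_k=y_k-a_{1k}y_1$. Then $u_k(R_l)=C_{lk}$ and $v_k(R_l)=C'_{lk}$ for $k,l\geq2$. Consider the nonzero quadric
$$Q=\det\begin{pmatrix}u_3/C_{23}&u_2/C_{22}\\ v_3/C'_{23}&v_2/C'_{22}\end{pmatrix}.$$
Its rows vanish on the lines $R_0P_1$ and $P_0R_1$. Its columns vanish at $P_2$ and $P_3$, and they agree on the line $R_2R_3$. So $Q\in I_T$ by Proposition~\ref{prop:d3}. The condition $Q(R_4)=0$ reads
$$\frac{C_{43}C_{22}}{C_{23}C_{42}}=\frac{C'_{43}C'_{22}}{C'_{23}C'_{42}},$$
and this is the reciprocal of \eqref{eq:men}.

Interchanging $0$ and $2$ gives a second quadric $\tilde Q\in I_T$ through $R_4$. In the face $T$, the quadrics $Q$ and $\tilde Q$ cut the plane $x_{(1,0,1,1)}$ in the line pairs $R_0P_1\cup R_2R_3$ and $R_2P_1\cup R_0R_3$; the restrictions are nonzero by Lemma~\ref{lem:recognize}(ii). These line pairs differ, so $Q$ and $\tilde Q$ span $I_T$.
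\end{proof}

\begin{prop}\label{prop:faces}
Every $I_T$ vanishes on $S$.
\end{prop}
\begin{proof}
We may again take $d=4$. Let $I$ be the space of quadrics through the ten points $P_j,R_j$. It contains every $I_T$, by Lemma~\ref{lem:R}. The points $P_0,P_1,P_2,R_3,R_4$ span $\Pd$ and lie outside $x_{(1,1,1,0,0)}$. So $I$ restricts injectively to the quadrics through $R_0,R_1,R_2,P_3,P_4$ in that hyperplane, and $\dim I\le N(4)=5$. By Lemma~\ref{lem:rank}, $I=\sum_{T\ni m}I_T$ for every $m$. Hence $I$ vanishes at $U_m$.
\end{proof}

\subsection{Lifting the curve from a face}\label{sec:lift}

\begin{prop}\label{prop:lift}
For every $d\ge3$, the set $S$ lies on a normal genus one curve.
\end{prop}
\begin{proof}
Let $d\ge4$, and let $\pi$ be the projection from $P_d$. By induction, the points $S'$ of the face $\{0,\dots,d-1\}$ lie on a normal genus one curve $\Gamma'$. By Proposition~\ref{prop:given}, the ideal of $\Gamma'$ is generated by the space $I'$ of quadrics in $y_0,\dots,y_{d-1}$ through $S'$. This space has dimension $N(d-1)$, so by Lemma~\ref{lem:rank} it is the sum of the $I_T$ with $d\notin T$. By Proposition~\ref{prop:faces}, it vanishes on $S$.

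The same two results give quadrics
$$Q_i=y_d\ell_i-q_i\qquad(1\le i\le d-1)$$
through $S$, with independent $\ell_i$. Let $p\in\PP^{d-1}$ be the common zero of the $\ell_i$, and let $I$ be spanned by $I'$ and the $Q_i$. We verify the hypotheses of Lemma~\ref{lem:recognize}(i).

\emph{The hyperplane section.} The nodes $x_{2e_0+e_k}$, $1\le k\le d-1$, are independent and contain $U_0$, while $x_{e_0+2e_1}$ misses $U_0$. So these $d$ nodes of the face are independent, and one of them, say $x_\alpha$, misses $p$. The forms $\ell_i$ remain independent on $x_\alpha$, and $I'$ restricts injectively to it. Hence the restriction of $I$ to $x_\alpha$ has dimension $N(d-1)+d-1=N(d)$. It therefore consists of all quadrics through $Z=h_\alpha$.

\emph{The points of $Z$ other than $P_d$.} The cubics $\ell_iq_j-\ell_jq_i=\ell_jQ_i-\ell_iQ_j$ vanish on $S'$ and at $\pi(R_d)$. The latter point lies on $\Gamma'$, because $I'$ vanishes at $R_d$. It is not in $S'$, because every point of $S'$ lies on a node of the face, and by regularity $R_d$ lies on none. By Lemma~\ref{lem:curve}(ii), the cubics vanish on $\Gamma'$. So the quotients $q_i/\ell_i$ define a section $\varphi$ of $\cO(1)$ over $\Gamma'\setminus\{p\}$. Its graph $y_d=\varphi$ is a curve in $V(I)$, and it contains every point of $V(I)\setminus\{P_d\}$ which does not project to $p$. As $p\notin x_\alpha$, it contains $Z\setminus\{P_d\}$.

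\emph{The point $P_d$.} Suppose that $p\notin\Gamma'$. Then $\varphi$ is a linear form in $y_0,\dots,y_{d-1}$, and $y_d=\varphi$ holds on the families $0,\dots,d-1$. Evaluating at $P_0,\dots,P_{d-1}$ gives $\varphi=0$. Thus $R_0$ lies on $y_d=0$, which is the node $x_{3e_d}$. This contradicts regularity, so $p\in\Gamma'$.

If all $q_i$ vanish at $p$, then the line over $p$ lies in $V(I)$ and passes through $P_d$. If $q_i(p)\ne0$, consider the morphism $z\mapsto(\ell_i(z)z:q_i(z))$ on the open set $q_i\ne0$ of $\Gamma'$. It sends $p$ to $P_d$. At any other point of this set some $\ell_j$ is nonzero, so $\ell_i\neq0$ by the cubic relations, and the image lies on the graph. Hence $P_d$ lies in the closure of the graph.

By Lemma~\ref{lem:recognize}(i), $V(I)$ is a normal genus one curve. It contains $S$.
\end{proof}

\subsection{Regular sets of arbitrary degree}\label{sec:alln}

Let $X$ be regular of degree $n\ge3$. For each $b\in\Delta_{n-3}$, the points $h_{j,b_j+i}$, $0\le i\le2$, belong to a sublattice of degree three. By Propositions~\ref{prop:given} and~\ref{prop:lift}, they form a progression on a unique normal genus one curve $\Gamma_b$, whose ideal is generated by the quadrics through them.

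Let $b'=b+e_j-e_k\in\Delta_{n-3}$. The two sublattices share two consecutive points of each of the families $j$ and $k$, and three points of every other family. By Lemma~\ref{lem:curve}(ii), every quadric containing $\Gamma_{b'}$ contains $\Gamma_b$. By symmetry $\Gamma_b=\Gamma_{b'}$, and the two progressions have the same class $\tau$.

Such steps connect $\Delta_{n-3}$. So all $h_{j,i}$ are smooth points of one curve and satisfy (P1), and Lemma~\ref{lem:P2} gives (P2). This proves the Main Result for regular sets, and in particular for generalized principal lattices.

\subsection{Aitken--Neville sets of degree at least four are regular}\label{sec:AN}

Let $X$ be an Aitken--Neville set of degree $n\ge4$. For $b\in\Delta_{n-2}$ and $J=\{j,k,l\}$, call $(b,J)$ \emph{flat} if the nodes $x_{b+e_j+e_k}$, $x_{b+e_j+e_l}$, $x_{b+e_k+e_l}$ are collinear. The first two span the line that $h_{j,b_j+1}$ cuts on the plane of the sublattice. So $(b,J)$ is flat if and only if $x_{b+e_k+e_l}$ is incident with $h_{j,b_j+1}$. Lemma~\ref{lem:edge} now has two consequences.
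\begin{itemize}
\item If $x_\alpha$ is incident with $h_{j,\alpha_j+1}$, then $\alpha_k\le1$ for all $k\ne j$. As $\alpha_j\le n-2$, two of these entries equal $1$, and we obtain a flat pair.
\item If $(b,J)$ is flat, then $b$ vanishes on $J$ and all its entries are at most $1$. Here we use that flatness is symmetric in $j,k,l$.
\end{itemize}
So it suffices to exclude flat pairs. As $|b|\ge2$, there are none when $d=3$, and the Main Result is proved in that dimension.

Suppose that $d\geq4$ and that a flat pair exists. Passing to a sublattice, we may assume that $n=d=4$ and that the pair is $(e_0+e_1,J)$ with $J=\{2,3,4\}$. The pair $(2e_1,J)$ is not flat. For $a\in\{0,1,2\}$ and $k,l\in J$, possibly equal, let $x^a_{kl}$ be the node with index $ae_0+(2-a)e_1+e_k+e_l$. For fixed $k,l$, these are three distinct collinear nodes. We choose linear forms representing them so that
$$x^0_{kl}+x^1_{kl}+x^2_{kl}=0,$$
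which determines the forms up to a common scalar.

Let $k\ne l$. The face $\{0,1,k,l\}$ has dimension three, so it comes from a progression on a normal genus one curve. On this curve the three divisors $h_{0,a}+h_{1,2-a}$ are cut out by sections $s_a$ of one line bundle $\cL$. The three divisors $h_{k,2}+h_{l,0}$, $h_{k,1}+h_{l,1}$, $h_{k,0}+h_{l,2}$ are cut out by sections $t_{kk},t_{kl},t_{ll}$ of $\cM=\cL^{-1}(1)$. By Lemma~\ref{lem:curve}(i), $h^0(\cL)=h^0(\cM)=2$.

Scale the $s_a$ so that $s_0+s_1+s_2=0$. Comparing divisors and rescaling the sections $t$, we find that $x^a_{kk},x^a_{kl},x^a_{ll}$ restrict to $s_at_{kk},s_at_{kl},s_at_{ll}$. As $t_{kl}$ is a combination of $t_{kk}$ and $t_{ll}$, it follows that
$$x^a_{kl}=\lambda_{kl}\,x^a_{kk}+\lambda_{lk}\,x^a_{ll},$$
with coefficients that do not depend on $a$.

For each $a$, the nodes $x^a_{22},x^a_{33},x^a_{44}$ are independent, by Lemma~\ref{lem:simplex}. So whether $x^a_{23},x^a_{24},x^a_{34}$ are collinear does not depend on $a$. But they are collinear for $a=1$ and not for $a=0$. This contradiction shows that $X$ is regular, and the Main Result follows from Section~\ref{sec:alln}.\qed

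\end{document}
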